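\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=25mm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Db}{\bar D}
\newcommand{\re}{\operatorname{Re}}

\title{Winding and nonlinear mixing of Keplerian gas determine the lifetime of spiral arms in a coupled map lattice for astronomical objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lifetime law for spiral arms is derived from the two procedures of Nozawa's coupled map lattice (CML), by an asymptotic expansion for large distance $R$ from the central star. The linear damping of an arm is found to cancel, and its traffic jam is removed by a dissipation of fourth order in the amplitude. For a weak two-arm spiral we obtain a formula for the remaining lifetime which needs neither a pattern speed nor gas flow rates. The underlying expression for the jam mass covers both formation and disappearance, and is proved to stay within $4\%$ of the solution of the amplitude equation. For every smooth solution of the averaged equations, whatever its shape and amplitude, we prove that the jam strength exceeds a small threshold $q_c$ for a total time of at most $2.34\,(R/q_c^2)^{1/3}/\Omega$, where $\Omega$ is the Keplerian angular velocity. In the same limit the earlier ``light-in and heavy-out'' formula measures the age of an arm rather than its remaining lifetime.
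\end{abstract}

\section{Introduction}

A coupled map lattice (CML) describes an extended system by a few simple procedures applied in turn \cite{Kaneko}. Nozawa \cite{N1} showed that two procedures, gravity and advection, are enough to produce a central star with transient two-arm spirals. In \cite{N2} these arms were interpreted as traffic jams of Keplerian gas, and their remaining lifetime was estimated by
\begin{equation}\label{old}
t_d^{\rm LH}=\frac{m_{jam}-m_{ofs}}{m_{out}v_{out}-m_{in}v_{in}} .
\end{equation}
The numerator is the excess mass of the jam on a circle, and the denominator is the ``light-in and heavy-out'' difference of flow rates at its two ends. The attraction of Eq.\,\ref{old} is that it avoids the pattern speeds needed for winding times \cite{Merrifield}. However, it assumes a constant flow rate difference, depends on the choice of the two ends, and has no error estimate. We know of no later derivation of a lifetime in this CML. Recent estimates for galaxies \cite{Meidt} concern collectively excited spirals, which is a different problem.

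The closest theory comes from kinematic density waves \cite{Kalnajs,BT} and planetary rings. Wakes which sharpen as they wind were described in \cite{Showalter}, and the viscous damping of nonlinear waves and wakes in \cite{BGT}. Latter and Ogilvie \cite{LO} averaged the Lagrangian equations of a viscous ring over epicycles, and we follow their method (see also \cite{Lynch}). Viscosity can also excite waves, which is called viscous overstability \cite{ST}, and cubic amplitude equations hold near its threshold \cite{Lehmann}. Mass diffusion has been included in models of dusty disks \cite{dust}, and a Cartesian grid is known to act on a disk as a viscosity \cite{Joseph}.

In this paper we obtain the transport coefficients from the CML itself and solve the lifetime problem which they define. First, we show that the CML lies exactly at the threshold of overstability, and that its nonlinear dissipation is positive at every amplitude. Second, we prove a lifetime bound for arms of any shape and amplitude (Eq.\,\ref{bound}). Third, we replace Eq.\,\ref{old} by a formula with no adjustable coefficient and with a two-sided error bound (Eqs.\,\ref{qapp}--\ref{new}).

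The reduction of the CML to averaged equations, and their limits for weak arms, are formal asymptotic expansions. We give the orders of the neglected terms but do not prove convergence. The bounds are then proved for the reduced equations. No simulation is reported.

Section \ref{model} recalls the CML and fixes the limit to be studied. Section \ref{dyn} treats in turn the motion of the gas, the motion of an arm, its disappearance and its remaining lifetime. Section \ref{sum} discusses the results and their range. Three calculations are placed in the appendices.

\section{Model}\label{model}

Each point $\bm r$ of a square lattice carries a mass $m^t(\bm r)$ and a velocity $\bm v^t(\bm r)$. The lattice spacing and the time step are one. One step of the CML \cite{N1,N2} consists of the gravitational procedure $\tilde{\bm v}=\bm v^t+\bm g$ and the advection procedure
\begin{equation}\label{cml}
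\begin{pmatrix}m^{t+1}\\ m^{t+1}\bm v^{t+1}\end{pmatrix}(\bm r)
=\sum_{\bm r'}\ \prod_{a=x,y}\bigl(1-|r'_a+\tilde v_a(\bm r')-r_a|\bigr)_+
\begin{pmatrix}m^{t}\\ m^{t}\tilde{\bm v}\end{pmatrix}(\bm r'),
\end{equation}
where $(x)_+=\max(x,0)$.

The central star holds about $99\%$ of the mass in the simulations \cite{N1}. We treat it as a fixed mass $M$ and neglect the gravity of the remaining gas. Thus $\bm g=-\gamma M\bm r/r^3$, and the angular velocity of the circular flow is $\Omega(r)=(\gamma M/r^3)^{1/2}$.

We study the gas near a radius $R\gg1$, far from the lattice boundary, with $\gamma M$ fixed. The small parameter is $\epsilon=R^{-1/3}$. Time is counted from the disturbance which starts the arm. At $t=0$ the density is positive, the orbits have eccentricities $O(\epsilon)$, and both vary on the scale $R$. Differential rotation winds the disturbance to the radial wave number
\begin{equation}\label{k}
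k=-\Omega'(R)\,t=\frac{3\Omega t}{2R}.
\end{equation}
We follow it for times $\Omega t=O(\epsilon^{-1})$. Then $k=O(\epsilon^2)$, the wavelength is comparable to the radial excursions $\epsilon R$, and the density contrast is of order one.

The Keplerian speed $V=R\Omega$ is $O(\epsilon^{3/2})$. In Eq.\,\ref{cml} the displacement along axis $a$ is therefore $\operatorname{sgn}\tilde v_a$ with weight $|\tilde v_a|$, and zero otherwise. Its mean is $\tilde v_a$ and its mean square is $|\tilde v_a|$. Taylor expansion gives
\begin{equation}\label{pde}
\begin{aligned}
\partial_tm+\partial_a(mv_a)&=\partial_a^2(D_am),\\
\partial_t(m\bm v)+\partial_a(mv_a\bm v)&=m\bm g+\partial_a^2(D_am\bm v),
\end{aligned}
\qquad D_a=\frac{|v_a|}{2},
\end{equation}
with summation over $a$. The omitted terms are smaller than the diffusion terms by a factor $V$ or $k$.

\section{Dynamic properties of a spiral arm based on orbit averaging}\label{dyn}

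\subsection{Motion of gas through a spiral arm}

We reduce Eq.\,\ref{pde} in three steps.

First, we introduce parcels which move with the total mass flux and so keep their mass. Eq.\,\ref{pde} is equivalent to the perturbed Kepler problem
\begin{equation}\label{parcel}
\dot r_a=v_a-\frac{\partial_a(D_am)}{m}\quad(\text{no sum}),\qquad
\dot{\bm v}=\bm g+\frac1m\sum_a\partial_a(D_am\,\partial_a\bm v).
\end{equation}
We call the terms containing $D_a$ the mixing terms. Their rate $Vk^2$ is $O(\epsilon\Omega)$, so we need them only to leading order.

In polar coordinates $(r,\theta)$ we have $(D_x,D_y)=\frac V2(|\sin\theta|,|\cos\theta|)$ to this order. (The kink of $|v_a|$ changes $m$ only by a fraction $O(\epsilon^3)$ at each crossing of an axis.) Let $D$ and $B$ be the $rr$ and $r\theta$ components of this diagonal tensor. They have period $\pi/2$, and
\begin{equation}\label{DB}
D+iB=\frac V4(1+i)e^{-i\theta}\sin2\theta\quad(0\le\theta\le\pi/2),\qquad |B|\le D .
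\end{equation}
Denote the average over $\theta$ by a bar. Since $\int_0^{\pi/2}e^{-in\theta}\sin2\theta\,d\theta=2(1-i)/(4-n^2)$ for $n=4j+1$,
\begin{equation}\label{fourier}
D+iB=\Db\sum_{j=-\infty}^{\infty}c_je^{4ij\theta},\qquad
\Db=\frac{2V}{3\pi},\qquad c_j=\frac{3}{4-(4j+1)^2}.
\end{equation}
In particular $c_0=1$, $c_1=-1/7$ and $c_{-1}=-3/5$.

Second, we pass to orbital elements. Write $\bm v=u_r\bm e_r+(r\Omega+u_\theta)\bm e_\theta$. Up to relative errors $O(\epsilon)$, the divergences in Eq.\,\ref{parcel} are radial derivatives, and
\[
\partial_r\bm v=(\partial_ru_r)\bm e_r+(\partial_ru_\theta-\Omega/2)\bm e_\theta,\qquad
r^{-1}\partial_\theta\bm v=-\Omega\bm e_r .
\]
Mixing displaces a parcel at the rate $-(D\bm e_r+B\bm e_\theta)\partial_r\ln m$. A displacement $\delta\bm r$ at fixed $\bm v$ changes $u_r$ by $\Omega\,\bm e_\theta\cdot\delta\bm r$ and $u_\theta$ by $\frac12\Omega\,\bm e_r\cdot\delta\bm r$. Adding these changes to those of $\bm v$, we find
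\begin{equation}\label{mixu}
\begin{aligned}
(\dot u_r)_{\rm mix}&=m^{-1}\partial_r(mD\,\partial_ru_r)-2\Omega B\,\partial_r\ln m,\\
(\dot u_\theta)_{\rm mix}&=m^{-1}\partial_r(mD\,\partial_ru_\theta)-\Omega D\,\partial_r\ln m .
\end{aligned}
\end{equation}

Let $X$ be the radius of the circular orbit with the angular momentum of the parcel, and let $A/X$ be its complex eccentricity. Both are exact constants of the Kepler motion, so only mixing changes them. To leading order,
\[
Z\equiv Ae^{i\theta}=-(2u_\theta+iu_r)/\Omega,\qquad r=X+\re Z .
\]
Eq.\,\ref{mixu} and $(\dot r)_{\rm mix}=-D\,\partial_r\ln m$ now give
\begin{equation}\label{elements}
\dot A=\frac{e^{-i\theta}}{m}\partial_r\bigl[mD\,\partial_rZ+2m(D+iB)\bigr],\qquad
\dot X=\frac1m\partial_r\bigl[mD(\partial_rX-4)\bigr].
\end{equation}

Third, we average over the orbit. Let $\ell=\theta+O(\epsilon)$ be the mean longitude, and define the phase $\psi=\ell-\Omega(X)t$. From $\dot\ell=\Omega(X)+O(\epsilon^2\Omega)$ we get $\dot\psi=k\dot X+O(\epsilon^2\Omega)$. We regard all fields as functions of $\psi$ and $\ell$, with period $2\pi$, and of the slow variables $X/R$ and $\epsilon\Omega t$. A parcel changes $X/R$ by only $O(\epsilon)$ in the whole evolution, so this variable is a parameter. At fixed $\ell$ we have $\partial_X=k\partial_\psi+O(1/R)$.

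Let $m_0\Sigma$ be the mass per unit area $X\,dX\,d\ell$. We normalize it by $\av\Sigma=1$, where $\av\cdot$ is the average over $\psi$. Up to relative errors $O(\epsilon)$, the Jacobian $J=\partial(r,\theta)/\partial(X,\ell)$ satisfies
\begin{equation}\label{J}
J=1+\re(Pe^{i\theta}),\qquad P\equiv k\,\partial_\psi A,\qquad
m=\frac{m_0\Sigma}{J},\qquad \partial_r=\frac kJ\partial_\psi .
\end{equation}
Thus $\partial_rZ=Pe^{i\theta}/J$ and $\partial_rX=1/J$ in Eq.\,\ref{elements}. At leading order $\Sigma$ and $A$ do not depend on $\ell$. Periodicity in $\ell$ at the next order requires that they evolve with the rates averaged over $\theta$. With conservation of mass, this gives the averaged equations
\begin{equation}\label{avg}
\begin{gathered}
\partial_t\Sigma+\partial_\psi(\Sigma\omega)=0,\qquad
\Sigma\omega=-\Db k^2\partial_\psi\bigl[\Sigma G(P)\bigr],\\
\Sigma(\partial_tA+\omega\,\partial_\psi A)=\Db k\,\partial_\psi\bigl[\Sigma Q(P)\bigr].
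\end{gathered}
\end{equation}
Here $\omega$ is the average of $\dot\psi$, and
\begin{equation}\label{GQ}
\Db G=\overline{D\Bigl(\frac4J-\frac1{J^2}\Bigr)},\qquad
\Db Q=\overline{\frac{DP}{J^2}+\frac{2(D+iB)e^{-i\theta}}{J}} .
\end{equation}
These equations retain the full density contrast and the anisotropy of the lattice. By a solution we mean a smooth solution starting at $t=0$ with $\Sigma>0$ and $|P|<1$, so that orbits do not cross. The natural clock of Eq.\,\ref{avg} is
\begin{equation}\label{s}
s=\int_0^t\Db k^2\,dt=\frac{(\Omega t)^3}{2\pi R}.
\end{equation}

We measure a jam by its excess mass, as in the numerator of Eq.\,\ref{old}. In an annulus of width $2\pi/k$, we define the \emph{jam strength} $q$ as $\pi$ times the integral of $(m-m_0)_+$ divided by the total mass. Since $k\,dr=J\,d\psi$,
\begin{equation}\label{q}
q=\frac\pi2\,\overline{\av{|\Sigma-J|}} .
\end{equation}
When $\Sigma=1$ this is simply $q=\av{|P|}$.

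\subsection{Motion of a spiral arm and its flow rate difference}

A harmonic $A\propto e^{in\psi}$ gives a density pattern with phase $(n+1)\theta-n\Omega(r)t$. The two-arm spiral $n=1$ is described by $\Sigma=1$ and $P=qe^{i\psi}$. With $\phi=\psi+\theta$, Eq.\,\ref{J} gives
\begin{equation}\label{two}
2\theta-\Omega(r)t=\phi+q\sin\phi,\qquad
m=\frac{m_0}{1+q\cos\phi},\qquad
u_\theta=-\frac{\Omega q}{2k}\sin\phi .
\end{equation}
This is Lindblad's kinematic density wave \cite{Kalnajs,BT}. It rotates at half the speed of the gas, in agreement with the speeds $0.1$ and $0.2$ reported in \cite{N2}. Its strength and age can be read from one density map:
\begin{equation}\label{read}
q=\frac{m_{\max}-m_{\min}}{m_{\max}+m_{\min}},\qquad \Omega t=\frac43\cot\chi ,
\end{equation}
where $\chi$ is the pitch angle, $\tan\chi=2/(kR)$.

We can now evaluate Eq.\,\ref{old}. The two ends should have equal densities. Otherwise even a permanent pattern on a ring, moving with speed $v_j$, has the flow rate difference $v_j(m_{out}-m_{in})$. For the ends chosen in \cite{N2} this term is about $2\times10^{-8}$, which is half of the denominator used there.

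We therefore put the ends at $\phi=\pi/2$ and $3\pi/2$, where $m=m_0$. By Eq.\,\ref{two} the excess mass is $\frac12m_0R\int_{\pi/2}^{3\pi/2}(-q\cos\phi)\,d\phi=m_0Rq$, and the flow rate difference is $m_0\Omega q/k$. Hence
\begin{equation}\label{age}
t_d^{\rm LH}=\frac{kR}{\Omega}=\frac32\,t .
\end{equation}
The result is $3/2$ times the age, whether the arm is growing or fading. The flow rate difference along the circle is balanced at leading order by radial flow, so it does not give the loss of mass from the jam.

\subsection{Disappearance of a spiral arm of any amplitude}

We expand $Q$ in powers of $P$, using Eq.\,\ref{fourier}. The two terms in Eq.\,\ref{GQ} contribute
\[
P+\tfrac32|P|^2P\qquad\text{and}\qquad -P-\tfrac34|P|^2P-\tfrac14c_1P^{*3}
\]
up to fifth-order terms, where $*$ denotes the complex conjugate. Therefore
\begin{equation}\label{Q3}
Q(P)=Q_3(P)+O(|P|^5),\qquad Q_3(P)=\frac34|P|^2P+\frac1{28}P^{*3}.
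\end{equation}
The linear terms cancel. Mixing damps the epicycles, but the stress on the Keplerian shear is modulated by the density and returns the same amount of energy. The CML thus lies at the threshold of viscous overstability, and the damping factor $e^{-s}$ expected from diffusion alone is absent.

Let $E=\av{\Sigma|A-A_0|^2}$, where $A_0=\av{\Sigma A}$ is conserved by Eq.\,\ref{avg}. Integration by parts gives
\begin{equation}\label{H}
\frac{dE}{dt}=-2\Db\av{\Sigma F(P)},\qquad F(P)\equiv\re\bigl(P^*Q(P)\bigr).
\end{equation}
Appendix \ref{appA} shows that, for all $|P|<1$,
\begin{equation}\label{FG}
F\ge\frac57|P|^4,\qquad |G-3|\le\frac12|P|^2+2F .
\end{equation}
So $E$ decreases at every amplitude. Winding acts in the opposite direction, since $P$ is proportional to $k$. Their competition has the following outcome.

\medskip\noindent
\textit{There is an absolute constant $q_1>0$ with the following property. For every solution of Eq.\,\ref{avg} and every threshold $0<q_c\le q_1$, the total time $T$ during which $q\ge q_c$ satisfies}
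\begin{equation}\label{bound}
T\le\frac{2.34}{\Omega}\Bigl(\frac{R}{q_c^2}\Bigr)^{1/3}
=2.34\,\frac{R^{11/6}}{(\gamma M)^{1/2}\,q_c^{2/3}} .
\end{equation}

The proof is in Appendix \ref{appB}. The bound is independent of the initial amplitude, the number of arms and their profile, and it counts any revivals of the arm. We show next that it is nearly attained.

\subsection{Remaining lifetime of a spiral arm}

For a weak arm, $|P|\ll1$, Eq.\,\ref{Q3} shows that $A$ changes over an interval $s\sim|P|^{-2}$. Meanwhile $\Sigma$ obeys $\partial_s\Sigma=\partial_\psi^2(\Sigma G)$ and relaxes to $1+O(|P|^2)$ on the scale $s\sim1$. Up to relative errors $O(|P|^2)$, we then have $q=\av{|P|}$ and the amplitude equation
\begin{equation}\label{amp}
\partial_\sigma A=\partial_\psi Q_3(A'),\qquad
\sigma=\int_0^t\Db k^4dt=\frac35k^2s ,
\end{equation}
where $A'=\partial_\psi A$. We subtract the constant $A_0$, so that $E=\av{|A|^2}$.

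The term $P^{*3}$ generates higher harmonics, so a sinusoid does not solve Eq.\,\ref{amp}. We control all harmonics at once by a monotone quotient, a device known from nonlinear diffusion \cite{BH}. Put
\[
H=\Bigl\langle\frac34|A'|^4+\frac1{28}\re A'^4\Bigr\rangle,\qquad \Lambda=\frac H{E^2}.
\]
Integration by parts in Eq.\,\ref{amp} gives
\[
\frac{dE}{d\sigma}=2\re\av{A^*\partial_\sigma A}=-2H,\qquad
\frac{dH}{d\sigma}=-4\av{|\partial_\sigma A|^2}.
\]
The Cauchy--Schwarz inequality gives $H^2\le E\av{|\partial_\sigma A|^2}$, and hence
\[
\frac{d\Lambda}{d\sigma}=-\frac4{E^3}\bigl(E\av{|\partial_\sigma A|^2}-H^2\bigr)\le0 .
\]
Wirtinger's inequality $\av{|A'|^2}\ge E$ gives $H\ge\frac57\av{|A'|^4}\ge\frac57E^2$.

Take a snapshot at age $t_0$, and let $s_0$, $\Lambda_0$, $q_0$ and $y_0$ be the values of $s$, $\Lambda$, $q$ and $y\equiv k^2E$ at that time. At all later times $5/7\le\Lambda\le\Lambda_0$. Integrating $d(1/E)/d\sigma=2\Lambda$, with $x=t/t_0$, we obtain
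\begin{equation}\label{twoside}
\frac67s_0(x^5-1)\le\frac{x^2}{y}-\frac1{y_0}\le\frac65\Lambda_0s_0(x^5-1).
\end{equation}
Moreover $\av{|P|^2}\ge y$ and $\av{|P|^4}\le\frac75\Lambda_0y^2$. H\"older's inequality gives $\av{|P|^2}^{3/2}\av{|P|^4}^{-1/2}\le q\le\av{|P|^4}^{1/4}$, and therefore
\begin{equation}\label{qy}
(7\Lambda_0/5)^{-1/2}\le q/\sqrt y\le(7\Lambda_0/5)^{1/4}.
\end{equation}
Eqs.\,\ref{twoside} and \ref{qy} bound the future jam mass from both sides for any profile.

If the snapshot shows the two-arm spiral of Eq.\,\ref{two}, then $y_0=q_0^2$ and $\Lambda_0=3/4$. This is only $21/20$ times the lower bound $5/7$, so the two sides nearly coincide. Define
\begin{equation}\label{qapp}
\hat q(t)=x\Bigl[\frac1{q_0^2}+\frac9{10}s_0(x^5-1)\Bigr]^{-1/2}.
\end{equation}
Eq.\,\ref{twoside} gives $\hat q^2\le y\le\frac{21}{20}\hat q^2$. By Eq.\,\ref{qy}, for all $t\ge t_0$,
\begin{equation}\label{err}
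0.97<\Bigl(\frac{20}{21}\Bigr)^{1/2}\le\frac{q(t)}{\hat q(t)}\le\Bigl(\frac{21}{20}\Bigr)^{3/4}<1.04 .
\end{equation}

Setting $\hat q=q_c$, we obtain the remaining lifetime down to a threshold $q_c<q_0$:
\begin{equation}\label{new}
\boxed{\;t_d=(x-1)\,t_0,\qquad
\frac{9(\Omega t_0)^3}{20\pi R}\,(x^5-1)=\frac{x^2}{q_c^2}-\frac1{q_0^2}.\;}
\end{equation}
There is exactly one root $x>1$, because the left side minus the right side is negative at $x=1$, has a single minimum for $x>0$, and tends to infinity. By Eq.\,\ref{read}, the only data needed are the density contrast, the pitch angle, the radius and the mass of the star. The error amounts to changing the threshold by less than $4\%$.

Eq.\,\ref{qapp} also describes the formation of the arm. The strength $\hat q$ first grows in proportion to $t$, reaches its maximum when $s\hat q^2=4/9$, and then follows
\begin{equation}\label{late}
\hat q^2\simeq\frac{10}{9s}=\frac{20\pi R}{9(\Omega t)^3}.
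\end{equation}
The jam mass thus falls as $t^{-3/2}$ and forgets its initial value. By Eqs.\,\ref{err} and \ref{late}, as $q_c\to0$ the two-arm spiral lives for at least $(400\pi/189)^{1/3}>1.88$ times $(R/q_c^2)^{1/3}/\Omega$. Hence the exponents in Eq.\,\ref{bound} are optimal, and its constant is within $25\%$ of the best one.

Finally, since the linear damping cancels at leading order, we determine the first correction to it. Let $d=\Db k^2/\Omega=3(\Omega t)^2/(2\pi R)$. Appendix \ref{appC} gives the damping rate $4.0\,\Omega d^3$ for small $d$. This is negligible beside the nonlinear rate $\frac34\Omega d\,q^2$ if $d\ll q$. By Eq.\,\ref{late}, Eq.\,\ref{new} therefore applies for $q_c\gg R^{-1/7}$. For an arm so weak that the linear rate dominates, integration gives instead
\begin{equation}\label{lin}
q\propto t\,\exp\bigl[-0.062\,(\Omega t)^7/R^3\bigr].
\end{equation}
Such an arm is cut off at $\Omega t\approx1.5R^{3/7}$. The two laws give lifetimes of the same order at $q_c\sim R^{-1/7}$.

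\section{Summary and discussion}\label{sum}

We have derived the life cycle of a spiral arm from the procedures of the CML at large radius. First, the arm is a kinematic density wave, and winding builds up its jam. Second, its linear damping cancels, and the jam is removed by a dissipation of fourth order in the amplitude. Third, this dissipation limits the life of every solution by Eq.\,\ref{bound} and gives the remaining lifetime by Eq.\,\ref{new}. Since the time scale grows as $R^{11/6}$, the inner parts of a spiral fade first. This is consistent with the gradual enlargement of the pattern reported in \cite{N1,N2}.

Like Eq.\,\ref{old}, the new formula uses one snapshot and no pattern speed. It also removes the assumption of a constant flow rate difference, the choice of end points and the measurement of gas velocities. It applies to an arm which is still forming, and it has an error bound.

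The results are asymptotic, and the limit in $R$ is approached slowly. The $50\times50$ run of \cite{N2} lies outside their quantitative range. There $\epsilon\approx0.4$, $d\approx0.4$ and $q\approx0.7$, and the open boundary is about six cells from the measured circle. The reported end of that arm, at step 1528, is also followed at step 1529 by a new ejection of gas \cite{N1}. Eq.\,\ref{new}, if applied to that run regardless, gives a longer life than was reported, and we do not claim to reproduce it. A test would use a single weak disturbance on a much larger lattice.

The cancellation in Eq.\,\ref{Q3} relies on the Kepler law and on the equal mixing of mass and momentum. The formula should therefore not be applied directly to galaxies with flat rotation curves. Self-gravity, crossing orbits and a convergence proof for the reduction to Eq.\,\ref{avg} remain open.

\appendix

\section{Positivity of the dissipation}\label{appA}

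Put $\phi=\theta+\arg P$, so that $J=1+|P|\cos\phi$. Eq.\,\ref{GQ} gives
\[
\Db F=\overline{D|P|^2J^{-2}+2|P|(D\cos\phi+B\sin\phi)J^{-1}} .
\]
We expand in $|P|<1$. The odd powers vanish, because $D$ and $B$ are unchanged by $\theta\to\theta+\pi$. Thus $F=\sum_{n\ge1}F_n|P|^{2n}$, with
\[
\Db F_n=\overline{\cos^{2n-2}\phi\,\bigl[(2n-2)D-D\cos2\phi-B\sin2\phi\bigr]} .
\]
By Eq.\,\ref{Q3}, $F_1=0$ and $F_2=\frac34+\frac1{28}\cos(4\arg P)\ge\frac57$. For $n\ge2$, the inequality $|B|\le D$ gives
\[
\Db F_n\ge(2n-2-\sqrt2)\,\overline{D\cos^{2n-2}\phi}>0 .
\]
This proves the first part of Eq.\,\ref{FG}. In the same way,
\[
G=3+\frac12|P|^2-\frac1{\Db}\sum_{n\ge2}(2n-3)\,\overline{D\cos^{2n}\phi}\;|P|^{2n}.
\]
The second part follows from $2n-3\le2(2n-2-\sqrt2)$ for $n\ge2$.

\section{Proof of the lifetime bound}\label{appB}

The difficulty is that Eq.\,\ref{H} gives little control where $\Sigma$ is small. Moreover $G$ can be negative for strong arms, as in the flux reversal of planetary rings \cite{BGT}, so gaps in $\Sigma$ need not fill monotonically. We construct a second functional which controls the gaps.

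Fix $0<\delta\le1$. Below, $C$ and the constants in $O(\cdot)$ depend at most on $\delta$. Put $\mathcal F=\av{\Sigma F}$ and $z=\av{\Sigma|P|^4}^{1/2}\le1$. Since $k^2\propto s^{2/3}$, Eqs.\,\ref{avg}, \ref{H} and \ref{FG} give, for $y=k^2E$,
\begin{equation}\label{B1}
\frac{dy}{ds}=\frac{2y}{3s}-2\mathcal F,\qquad
\mathcal F\ge\frac57z^2,\qquad
\partial_s\Sigma=\partial_\psi^2(\Sigma G).
\end{equation}

\paragraph{Step 1: a capped density.}
For $f$ of zero mean let $\|f\|^2=\av{f(-\partial_\psi^2)^{-1}f}$. Let $\rho$ minimize $\|\Sigma-\rho\|$ on the closed convex set $\{\av\rho=1,\ \rho\le2\}$. This construction is known as partial balayage \cite{GS}.

Define $U$ by $U''=\rho-\Sigma$ and $\min U=0$. Minimality says that $2-\rho$ minimizes the integral of $U$ among probability measures, so it is supported on $\{U=0\}$. Since $U''\le2$, we have $U'=0$ on this set. On each interval where $U>0$ we therefore have $\rho=2$ and $\int(\Sigma-\rho)\,d\psi=0$. It follows that $U'$ is Lipschitz, and that $\rho=\Sigma$ almost everywhere on $\{U=0\}$.

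Consequently $|\rho-1|\le1$, and $\av{\Sigma f(\rho)}=\av{\rho f(\rho)}$ for every continuous $f$. With $N=\av{(\rho-1)^2}\le1$ we obtain
\begin{equation}\label{B2}
\begin{gathered}
\av{\Sigma(\rho-1)}=N,\qquad \av{\Sigma(\rho-1)^2}\le2N,\\
\av{(1-\Sigma)_+^2}\le N,\qquad \av{|\Sigma-1|}=2\av{(1-\Sigma)_+}\le2\sqrt N .
\end{gathered}
\end{equation}

Let $L=\frac12\|\Sigma-1\|^2-\frac12\|\Sigma-\rho\|^2$. The constant $1$ belongs to the convex set, so $L\ge0$. Also $L\le C\av{|\Sigma-1|}^2\le CN$. Half the squared distance to the convex set has gradient $\Sigma-\rho$, so $L$ has gradient $\rho-1$ in this norm. Eqs.\,\ref{FG}, \ref{B1} and \ref{B2} give
\begin{equation}\label{B3}
\begin{aligned}
\frac{dL}{ds}=-\av{(\rho-1)\Sigma G}
&\le-3N+\tfrac12\sqrt{2N}\,z+2\mathcal F\\
&\le-2N+\tfrac18z^2+2\mathcal F\le-2N+3\mathcal F .
\end{aligned}
\end{equation}
Put $W=y+\delta L/3$ and $\kappa=5(2-\delta)/7$. Then
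\begin{equation}\label{B4}
\frac{dW}{ds}\le\frac{2W}{3s}-\mathcal D,\qquad
\mathcal D\equiv\kappa z^2+\frac23\delta N .
\end{equation}

\paragraph{Step 2: the dissipation controls $W$ and $q$.}
Let $f=k(A-\av A)$. Then $\av{|f|^2}\le\av{|P|^2}$ and $\max|f|^2\le C\av{|P|^2}$. Since $A_0$ minimizes the weighted variance, Eq.\,\ref{B2} gives
\[
y\le\av{\Sigma|f|^2}\le(1+C\sqrt N)\av{|P|^2}.
\]
Next,
\[
\av{|P|^2}\le\av{\Sigma|P|^2}+\av{(1-\Sigma)_+|P|^2}\le z+\sqrt{2N}\,z+2N .
\]
Here we used the Cauchy--Schwarz inequality where $\Sigma\ge\frac12$, and $(1-\Sigma)|P|^2\le2(1-\Sigma)^2$ where $\Sigma<\frac12$. Eq.\,\ref{q} gives
\[
q\le\av{|P|}+\pi\sqrt N\le\sqrt z+(1+\pi)\sqrt N .
\]
Hence each of $w=W$ and $w=q^2$ satisfies
\[
w\le z+C(\sqrt{zN}+N)\le(\mathcal D/\kappa)^{1/2}(1+C\mathcal D^{1/4}).
\]
In particular $W\le C$. If $\mathcal D<\kappa w^2$, we may replace $\mathcal D^{1/4}$ on the right by $C\sqrt w$. In all cases, therefore,
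\begin{equation}\label{B5}
\mathcal D\ge\frac{\kappa w^2}{(1+C\sqrt w)^2}\qquad(w=W\text{ or }q^2).
\end{equation}
The right side is an increasing function of $w$.

\paragraph{Step 3: integration.}
If $W$ vanishes at some time, it stays zero by Eq.\,\ref{B4}. While $W>0$, Eqs.\,\ref{B4} and \ref{B5} give
\[
\frac{d}{ds}\frac{s^{2/3}}{W}\ge\frac{\kappa s^{2/3}}{(1+C\sqrt W)^2}.
\]
Integrating from $s=0$ with $W\le C$ gives $W\le C/s$. Inserting this and integrating again gives
\[
W\le\frac5{3\kappa s}\bigl(1+O(s^{-1/2})\bigr)\qquad(s\ge1).
\]
Let $t_1$ be the time at which $s=s_1\equiv5/(3\kappa q_c^2)$. Then $W(s_1)\le q_c^2(1+O(q_c))$. By Eq.\,\ref{B4},
\[
\int_{s\ge s_1}s^{-2/3}\mathcal D\,ds\le s_1^{-2/3}W(s_1),
\qquad\text{where}\quad s^{-2/3}ds=3s_1^{1/3}\frac{dt}{t_1}.
\]
Whenever $q\ge q_c$, Eq.\,\ref{B5} gives $\mathcal D\ge\kappa q_c^4(1-O(q_c))$. The time spent in this state after $t_1$ is thus at most $t_1/(3\kappa s_1q_c^2)=t_1/5$, up to a factor $1+O(q_c)$. With Eq.\,\ref{s},
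\[
\Omega T\le\frac65\Bigl(\frac{10\pi R}{3\kappa q_c^2}\Bigr)^{1/3}\bigl(1+O(q_c)\bigr).
\]
As $\delta\to0$, the coefficient of $(R/q_c^2)^{1/3}$ tends to $\frac65(7\pi/3)^{1/3}=2.331\ldots$. Choosing first $\delta$ and then $q_1$ small enough proves Eq.\,\ref{bound}.

\section{Residual linear damping}\label{appC}

We linearize about the uniform circular flow at fixed $k$ and use $\theta$ as time, with a prime for $d/d\theta$. Put $\alpha=D/\Db$ and $\beta=B/\Db$, and write
\[
\Bigl(\frac{\delta m}{m_0},\frac{u_r}\Omega,\frac{u_\theta}\Omega\Bigr)
=(-ik\eta,\ \xi,\ \zeta)\,\exp\Bigl(ikr-d\int\alpha\,d\theta\Bigr).
\]
The continuity equation and Eq.\,\ref{mixu}, together with the epicyclic terms, give $\eta'=\xi$, $\xi'=2\zeta-2d\beta\eta$ and $\zeta'=-\xi/2-d\alpha\eta$. Hence
\begin{equation}\label{C1}
\eta'''+\eta'+2d\bigl[(\beta\eta)'+\alpha\eta\bigr]=0 .
\end{equation}
At $d=0$ the Floquet multipliers over the period $\pi/2$ are $1$ and $\pm i$. They are simple, so the exponents are analytic for small $d$. Let $\lambda$ be the real exponent. By Liouville's formula the other two have real part $-\lambda/2$. The wave is therefore damped at the rate $\Omega(d+\lambda/2)$.

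Put $\eta=e^{\lambda\theta}(1+d\eta_1+d^2\eta_2+\cdots)$ and $\lambda=\sum_{j\ge1}\lambda_jd^j$, where each $\eta_j$ has period $\pi/2$ and zero mean. The first order of Eq.\,\ref{C1} gives
\[
\lambda_1=-2,\qquad \eta_1'''+\eta_1'=-2(\beta'+\alpha-1).
\]
Since $\alpha$ is even and $\beta$ is odd, $\eta_1$ is odd. The second order gives $\lambda_2=-2\overline{\alpha\eta_1}=0$ and
\[
\eta_2'''+\eta_2'=6\eta_1''+4\beta-2(\beta\eta_1)'-2(\alpha-1)\eta_1 .
\]
The mean of the third order gives
\[
\lambda_3=8+4\,\overline{\beta\eta_1}-2\,\overline{\alpha\eta_2}.
\]
By Eq.\,\ref{fourier}, $\alpha=1-\frac{26}{35}\cos4\theta+\cdots$ and $\beta=\frac{16}{35}\sin4\theta+\cdots$. Then $\eta_1=\frac{19}{525}\sin4\theta+\cdots$ and $\eta_2\approx-0.027\cos4\theta+\cdots$. These terms give $\lambda_3\approx8+0.033-0.020$. The higher harmonics $n=8,12,\ldots$ are suppressed by the divisors $n(n^2-1)$ and change this by less than $10^{-3}$. The damping rate is thus $\frac12\lambda_3\Omega d^3\approx4.0\,\Omega d^3$.

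At the cutoff of Eq.\,\ref{lin} we have $d\sim R^{-1/7}$ and $kR\sim R^{3/7}$. The terms neglected in Eq.\,\ref{mixu} give rates of order $\Omega d/(kR)\sim\Omega R^{-4/7}$, which are small beside $\Omega d^3$.

\end{document}
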